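# Exact rates in the homogenization of convolution type operators: all $L_p$ norms, a finite second moment, and bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For periodic convolution type operators whose kernel has a finite third moment, Piatnitski, Sloushch, Suslina and Zhizhina proved an $O(\varepsilon)$ resolvent estimate in the operator norm of $L_2(\mathbb R^d)$. We assume only a finite second moment, which is necessary. We determine the exact order of the error for every kernel: for the semigroup in $L_p$, $1\le p\le\infty$, and for the resolvent in $L_p$, $1<p<\infty$. In every $L_p$, $1\le p\le\infty$, the resolvent error is $O(\varepsilon)$ if and only if the kernel has a weak third moment. For the Dirichlet problem in a bounded $C^{1,\alpha}$ domain, it is $O(\varepsilon)$ if and only if the third moment is finite.

## 1. Results

### 1.1. Setting

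Let $a\in L_1(\mathbb R^d)$ be even, nonnegative and nonzero. Put $M_j=\int|z|^ja(z)\,dz$. **We assume only that $M_2<\infty$.** Let $\mu$ be measurable, with
$$0<\mu_-\le\mu\le\mu_+,\qquad \mu(x,y)=\mu(y,x)=\mu(x+n,y+n)\quad(n\in\mathbb Z^d).$$
Set $k(x,z)=a(z)\mu(x,x+z)$ and
$$A_\varepsilon u(x)=\varepsilon^{-2}\int k(x/\varepsilon,z)\big(u(x)-u(x+\varepsilon z)\big)\,dz,\qquad A=A_1 .$$
This is the operator of [1].

Write $\langle\cdot\rangle$ for the mean in $x$ over $\Omega=[0,1)^d$. Let $w(x)=\int k(x,z)z\,dz$, and let $v$ be the bounded periodic solution of $Av=w$, $\langle v\rangle=0$ (Lemma 5). The effective operator is $A^0=-\operatorname{div}g^0\nabla$, where
$$g(\xi):=g^0\xi\cdot\xi=\frac12\Big\langle\int k(x,z)\big(\xi\cdot(z+v(x+z)-v(x))\big)^2dz\Big\rangle. \tag{1}$$
The matrix $g^0$ is that of [1], although our $v$ has the opposite sign. Put $\kappa=0$ if $w=0$ a.e., and $\kappa=1$ otherwise.

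### 1.2. Previous results

Strong resolvent convergence in $L_2$ for $M_2<\infty$ is due to Piatnitski and Zhizhina [4]. The best operator norm estimates known to me are the following, all in $L_2(\mathbb R^d)$.

* If $M_3<\infty$, then $\|(A_\varepsilon+1)^{-1}-(A^0+1)^{-1}\|_{2\to2}\le C\varepsilon$ [1, Theorem 3.1]. Remark 3.3 of [1] states the bound $C\varepsilon^\beta$ when $M_{2+\beta}<\infty$, $0<\beta<1$.
* If $M_4<\infty$, a corrector reduces the error to $C\varepsilon^2$ [2].
* Non-symmetric kernels are treated in [3].

Chen, Chen, Kumagai and Wang [5] obtain high-order expansions for Lévy type operators with $C^1$ coefficients, including the regime $M_2<\infty$. Their estimates are $L_2$ upper bounds for a fixed smooth, decaying right-hand side. The Dirichlet estimates in [6, 7] concern stable-like kernels, for which the limit is nonlocal.

### 1.3. New results

Define
$$\omega(s)=\int a(z)|z|^2\min(1,s^2|z|^2)\,dz,\qquad \vartheta(s)=\int a(z)|z|^2\min(1,s|z|)\,dz,$$
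and $\widetilde\omega(s)=\int_0^\infty e^{-t}\omega(s/\sqrt t)\,dt$. All three functions tend to $0$ as $s\to0$. For $s\le1$,
$$s^2\lesssim\omega(s)\lesssim\widetilde\omega(s)\lesssim\vartheta(s),\qquad s\lesssim\vartheta(s),\qquad \widetilde\omega(s)\lesssim\omega(s)\log(e/s). \tag{2}$$
These follow from $\omega\le\vartheta\le M_2$, $\omega(rs)\le\max(1,r^2)\omega(s)$ and $\vartheta(rs)\le\max(1,r)\vartheta(s)$.

Throughout, $0<\varepsilon\le1$. Constants may depend on $a$ and $\mu$, and only $C_p$ depends on $p$.

**Theorem 1 (exact rate).** *There is $\varepsilon_0>0$ such that the following hold.*

*(a) Let $1\le p\le\infty$, $t>0$ and $s=\varepsilon/\sqrt t$. Then*
$$c\,(\kappa s+\omega(s))\le\|e^{-tA_\varepsilon}-e^{-tA^0}\|_{p\to p}\le C(\kappa s+\omega(s)),$$
*where the lower bound requires $s\le\varepsilon_0$.*

*(b) Let $1<p<\infty$. Then*
$$c\,(\kappa\varepsilon+\omega(\varepsilon))\le\|(A_\varepsilon+1)^{-1}-(A^0+1)^{-1}\|_{p\to p}\le C_p(\kappa\varepsilon+\omega(\varepsilon)),$$
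*where the lower bound requires $\varepsilon\le\varepsilon_0$. For all $1\le p\le\infty$, the same lower bound and the upper bound $C(\kappa\varepsilon+\widetilde\omega(\varepsilon))$ hold.*

Let $S^*$ denote the transpose of $S$, and put $\mathcal K_\varepsilon[S]=v(x/\varepsilon)\cdot\nabla S+(v(x/\varepsilon)\cdot\nabla S)^*$.

**Theorem 2 (corrector).** *For $1\le p\le\infty$ and $t\ge\varepsilon^2$,*
$$\|e^{-tA_\varepsilon}-e^{-tA^0}-\varepsilon\mathcal K_\varepsilon[e^{-tA^0}]\|_{p\to p}\le C\omega(\varepsilon/\sqrt t).$$
*For $1<p<\infty$,*
$$\|(A_\varepsilon+1)^{-1}-(A^0+1)^{-1}-\varepsilon\mathcal K_\varepsilon[(A^0+1)^{-1}]\|_{p\to p}\le C_p\,\omega(\varepsilon).$$
*For all $1\le p\le\infty$, the last norm is at most $C\widetilde\omega(\varepsilon)$.*

Since $\omega(\varepsilon)\le\min(M_3\varepsilon,M_4\varepsilon^2)$, the main estimates of [1] and [2] are special cases with $p=2$.

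**Corollary 3.** *Let $1\le p\le\infty$. The resolvents converge in the operator norm of $L_p(\mathbb R^d)$. Let $0<\beta\le1$, or $0<\beta<2$ if $\kappa=0$. The error is $O(\varepsilon^\beta)$ if and only if $\int_{|z|>R}a=O(R^{-2-\beta})$ as $R\to\infty$.*

*Proof.* Convergence follows from Theorem 1(b). The tail condition is necessary because $R^2\int_{|z|>R}a\le\omega(1/R)$. Conversely, it gives $\omega(s)\lesssim s^2+\sum_{j\ge0}2^{-j\beta}\min(1,4^js^2)\lesssim s^\beta$ for $s\le1$. Since $\omega$ is bounded, this holds for all $s$, and so $\widetilde\omega(\varepsilon)\lesssim\varepsilon^\beta$. ∎

Now let $\mathcal O$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$. Let $A_\varepsilon^{\mathcal O}=1_{\mathcal O}A_\varepsilon1_{\mathcal O}$, acting on functions on $\mathcal O$, and let $A^0_{\mathcal O}$ be the Dirichlet realization of $A^0$. The resolvents $\mathcal R_\varepsilon=(A^{\mathcal O}_\varepsilon+1)^{-1}$ and $\mathcal R_0=(A^0_{\mathcal O}+1)^{-1}$ are symmetric, positivity preserving contractions on each $L_p(\mathcal O)$.

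**Theorem 4 (Dirichlet problem).** *For $1\le p\le\infty$, with constants depending also on $\mathcal O$ and $\alpha$,*
$$c\,\vartheta(\varepsilon)-C\varepsilon\le\|\mathcal R_\varepsilon-\mathcal R_0\|_{p\to p}\le C\vartheta(\varepsilon).$$
*In particular, the error is $O(\varepsilon)$ if and only if $M_3<\infty$. If $M_3=\infty$, its exact order is $\vartheta(\varepsilon)$.*

The last two assertions hold because $\vartheta(\varepsilon)/\varepsilon\uparrow M_3$ as $\varepsilon\downarrow0$.

**Example.** Let $a(z)=(1+|z|)^{-d-3}$, so $M_3=\infty$. In every $L_p$, the exact order of the error is $\varepsilon$ in $\mathbb R^d$ and $\varepsilon\log(1/\varepsilon)$ in $\mathcal O$.

**The assumption $M_2<\infty$ is necessary.** Put $\psi(\xi)=\int a(z)(1-\cos\xi\cdot z)\,dz$. As quadratic forms, $A_\varepsilon\ge\mu_-\varepsilon^{-2}\psi(-i\varepsilon\nabla)$. If $M_2=\infty$, Fatou's lemma gives $\varepsilon^{-2}\psi(\varepsilon\xi)\to\infty$ for $\xi$ outside a proper subspace. Hence $(A_\varepsilon+1)^{-1}\to0$ strongly in $L_2$.

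### 1.4. Method

The upper bounds do not use Floquet theory. Put $P_t=e^{-tA}$, $G_t=e^{-tA^0}$ and $D_t=P_t-G_t$. Then
$$D_{2t}=D_t^2+D_tG_t+(D_tG_t)^*. \tag{3}$$
The term $D_tG_t$ involves only smooth data, so the classical two-scale expansion controls it in every $L_p$. Identity (3) then turns smallness of $D_t$ into the optimal rate.

This iteration is in the spirit of the convolution method of Bergström and Zolotarev for the central limit theorem. Truncated moments as exact rates are familiar for sums of independent variables [11, 12]. We also use Doeblin's minorization, Nash's argument [10], and an occupation time argument of Khasminskii type.

## 2. Preliminaries

Write $\|S\|=\max(\|S\|_{1\to1},\|S\|_{\infty\to\infty})$. For operators, $S=O(h)$ means $\|S\|\le Ch$. This norm is submultiplicative and invariant under transposition. By the Riesz–Thorin theorem and duality,
$$\|S\|_{2\to2}\le\|S\|_{p\to p}\le\|S\|_{1\to1}=\|S\|_{\infty\to\infty}\qquad\text{for real }S=S^*. \tag{4}$$
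Both $P_t$ and $G_t$ are symmetric, preserve positivity and fix constants, so they have norm $1$.

Fix $R_0\ge1$ such that $b=\min(a,1)1_{\{|z|\le R_0\}}$ is nonzero. **In Sections 2 and 3, constants depend only on $d$, $\mu_\pm$, $b$ and an upper bound for $M_0+M_2$.** They are therefore uniform over the truncated kernels $a1_{\{|z|\le R\}}$, $R\ge R_0$.

Since $k(x,z)=k(x+z,-z)$, every $F$ that is periodic in $x$ satisfies
$$\Big\langle\int k(x,z)F(x,z)\,dz\Big\rangle=\Big\langle\int k(x,z)F(x+z,-z)\,dz\Big\rangle. \tag{5}$$
In particular $\langle w\rangle=0$. With the unitary Fourier transform, we also have
$$(Au,u)=\frac12\iint k(x,z)|u(x+z)-u(x)|^2dz\,dx\ge c\int\min(1,|\xi|^2)|\hat u|^2d\xi. \tag{6}$$
Indeed, $k\ge\mu_-b$. The continuous function $\int b(z)(1-\cos\xi\cdot z)\,dz$ is comparable to $|\xi|^2$ near $0$, is positive for $\xi\neq0$, and has a positive limit at infinity.

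**Lemma 5.** *There is $c_0\in(0,1)$ such that, with $Qf(x)=c_0\int_\Omega f(x+y)\,dy$, the operator $P_1-Q$ preserves positivity and $\|P_1-Q\|\le1-c_0$. For bounded periodic $f$ with $\langle f\rangle=0$, the equation $A\varphi=f$ has a unique bounded periodic solution of mean zero, and $\|\varphi\|_\infty\le C\|f\|_\infty$.*

*Proof.* Let $\Lambda=\mu_+M_0$. For $f\ge0$ we have $(\Lambda-A)f\ge\mu_-b*f$. Hence $P_1f\ge e^{-\Lambda}(\mu_-^n/n!)\,b^{*n}*f$ for every $n$. The function $b*b$ is continuous and positive at $0$, so some $b^{*n}$ has a positive lower bound on $[-1,1]^d$. This gives $Q$. The norm bound follows from $(P_1-Q)1=(P_1-Q)^*1=1-c_0$.

The space of bounded periodic functions of mean zero is invariant under $P_t$, and $Q$ vanishes on it. So $P_t$ decays exponentially there, and $\varphi=\int_0^\infty P_tf\,dt$. ∎

Jensen's inequality in (1) gives $g(\xi)\ge\frac{\mu_-}2\int b(z)(\xi\cdot z)^2dz$. Thus $c|\xi|^2\le g(\xi)\le C|\xi|^2$, and $\partial^\gamma G_t=O(t^{-|\gamma|/2})$.

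**Lemma 6.** *For bounded periodic $\varphi$, $\ \|G_r(\varphi-\langle\varphi\rangle)G_s\|\le C\|\varphi\|_\infty/(1+\min(r,s))$.*

*Proof.* Solve $\Delta\Phi=\varphi-\langle\varphi\rangle$ on the torus, with $\|\Phi\|_\infty\lesssim\|\varphi\|_\infty$. For smooth $f$,
$$(\varphi-\langle\varphi\rangle)f=\Delta(\Phi f)-2\operatorname{div}(\Phi\nabla f)+\Phi\Delta f.$$
In each term both derivatives fall on the Gaussians, which gives the factor $1/\min(r,s)$. The bound $2\|\varphi\|_\infty$ is trivial. ∎

### Correctors

On periodic functions define
$$N_j\varphi(x)=\frac1{j!}\int k(x,z)(\xi\cdot z)^j\varphi(x+z)\,dz,\qquad \xi\in\mathbb R^d.$$
By (5), $N_j^*=(-1)^jN_j$. Put $\chi_{-1}=0$ and $\chi_0=1$. For $n=1,2,3$ let $\chi_n(x,\xi)$, a homogeneous polynomial of degree $n$ in $\xi$, solve
$$A\chi_n=\sum_{j=1}^nN_j\chi_{n-j}-g(\xi)\chi_{n-2},\qquad\langle\chi_n\rangle=0. \tag{7}$$
We use $\chi_3$ only when $M_3<\infty$. Lemma 5 applies to each coefficient, because the right-hand sides have mean zero:

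* For $n=1$, the right-hand side is $\xi\cdot w$, and $\chi_1=\xi\cdot v$.
* For $n=2$, expanding (1) and using (5) gives
$$g(\xi)=\langle N_21\rangle-\langle(\xi\cdot v)(\xi\cdot w)\rangle=\langle N_21\rangle+\langle N_1\chi_1\rangle. \tag{8}$$
* For $n=3$, antisymmetry gives $\langle N_31\rangle=\langle\chi_1N_1\chi_1\rangle=0$. Therefore
$$\langle N_1\chi_2\rangle=-\langle\chi_2A\chi_1\rangle=-\langle\chi_1(N_1\chi_1+N_21-g)\rangle=-\langle N_2\chi_1\rangle.$$

The coefficients of $\chi_1,\chi_2$ are bounded by $C$, and those of $\chi_3$ by $C(1+M_3)$. In the operator $\chi_n(x,\nabla)$ the coefficients stand to the left of the derivatives. We combine (7) with the identity
$$A(\varphi f)(x)=(A\varphi)(x)f(x)-\int k(x,z)\varphi(x+z)\big(f(x+z)-f(x)\big)\,dz. \tag{9}$$

## 3. Kernels with a fourth moment

In this section $M_4<\infty$ and $L=(1+M_4)^{1/2}$. Note that $M_3\le(M_2M_4)^{1/2}\lesssim L$. Put
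$$K_t=v\cdot\nabla G_t,\qquad Z_t=D_t-K_t-K_t^*.$$

**Proposition 7.** *For all $t>0$, $\lambda>0$ and $1<p<\infty$,*
$$\|Z_t\|\le CL^2/t,\qquad\Big\|\int_0^\infty e^{-\lambda t}Z_t\,dt\Big\|_{p\to p}\le C_pL^2.$$

The linear dependence on $M_4$ will allow us to remove the moment assumption. In the proof, $h=L/\sqrt t$.

### Step 1. Smooth data

Let $T=\sum_{j=0}^3\chi_j(x,\nabla)$. Apply (9) to each term of $Tf$, and expand the derivatives of $f$ of order $j$ by Taylor's formula to degree $3-j$. By (7), the terms of total order at most three add up to $(1+\chi_1(x,\nabla))A^0f$. Hence
$$\mathcal E:=AT-TA^0=\sum_{|\gamma|=4}B_\gamma\partial^\gamma-\chi_3(x,\nabla)A^0. \tag{10}$$
The sum collects $-\chi_2(x,\nabla)A^0f$ and the Taylor remainders
$$-\int\!\!\int_0^1\frac{(1-\theta)^{3-j}}{(3-j)!}\,k(x,z)\,\varphi(x+z)\,\big((z\cdot\nabla)^{4-j}\partial^\nu f\big)(x+\theta z)\,d\theta\,dz,$$
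where $|\nu|=j$ and $\varphi$ is the coefficient of $\xi^\nu$ in $\chi_j$.

Thus each $B_\gamma$ has the form
$$B_\gamma f(x)=\int\beta(x,\sigma)f(x+y(\sigma))\,dm(\sigma),$$
where $\beta$ is periodic in $x$, $|\beta|\le1$, and $m$ has mass at most $CL^2$. Define $\bar B_\gamma$ by replacing $\beta(\cdot,\sigma)$ with its mean. Then $\bar B_\gamma$ commutes with translations, and both operators are $O(L^2)$. Lemma 6 gives
$$\|G_r(B_\gamma-\bar B_\gamma)G_s\|\lesssim L^2\min(r,s)^{-1/2}. \tag{11}$$

Integrating $\frac d{ds}(P_{t-s}TG_{r+s})=P_{t-s}\mathcal EG_{r+s}$ gives
$$D_tG_r=(T-1)G_{t+r}-P_t(T-1)G_r-\int_0^tP_{t-s}\mathcal EG_{r+s}\,ds. \tag{12}$$
For $r\ge L^2$, the first two terms are $O(r^{-1/2})$ and the integral is $O(L^2/r+Lr^{-3/2})$. For $r<L^2$ we use $\|D_t\|\le2$. Hence
$$\|D_tG_r\|=\|G_rD_t\|\le CL/\sqrt r\qquad(t,r>0). \tag{13}$$

### Step 2. Smallness in $L_1$

We claim that there is a constant $C_1\ge4$ such that
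$$\|D_t\|\le\tfrac12\qquad\text{for }t\ge C_1L^2. \tag{14}$$

First suppose that $\|u\|_1\le1$ and $\|u\|_2\le1$, and put $y(t)=\|P_tu\|_2^2\le1$. Splitting the Fourier integral at $|\xi|=\rho\le1$ and using (6),
$$y\le C\rho^d+C\rho^{-2}(AP_tu,P_tu).$$
We have $y'=-2(AP_tu,P_tu)$. The choice $\rho^d=cy$ gives $y'\le-cy^{1+2/d}$, so $y\lesssim t^{-d/2}$. By the spectral theorem, $(AP_tu,P_tu)\le t^{-1}y(t/2)$. For $r\ge1$ we have $|1-e^{-rg(\xi)}|^2\lesssim r\min(1,|\xi|^2)$. Thus (6) yields
$$\|(1-G_r)P_tu\|_2\lesssim(r/t)^{1/2}t^{-d/4}. \tag{15}$$

Now let $h\le1/2$, and let $f$ be a probability density supported in a unit cube. With $n=\lfloor t/2\rfloor$, write
$$P_nf=(P_1-Q)^nf+u,\qquad u=\sum_{j=0}^{n-1}P_{n-1-j}Q(P_1-Q)^jf.$$
By Lemma 5 and $\|Q\|_{1\to\infty}=c_0$, we have $0\le u\le1$ and $\|u\|_1\le1$. So (15) applies to $u$. Take $r=ht\ge1$ and decompose
$$D_tf=G_rD_tf-(1-G_r)G_tf+(1-G_r)P_{t-n}(P_1-Q)^nf+(1-G_r)P_{t-n}u.$$

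Let $B$ be the ball of radius $\ell\sqrt t$, $\ell\ge1$, concentric with the cube. Up to constants, the norms of the four terms in $L_1(B)$ are at most
$$h^{1/2},\qquad h,\qquad e^{-ct}\lesssim h,\qquad \ell^{d/2}h^{1/2}.$$
The first bound is (13). The last follows from (15) and the Cauchy–Schwarz inequality. Since $\int D_tf=0$ and $D_tf\ge-G_tf$,
$$\|D_tf\|_1=2\int(D_tf)_-\le2\|D_tf\|_{L_1(B)}+2\int_{B^c}G_tf\lesssim\ell^{d/2}h^{1/2}+\ell^{-2}.$$
Splitting a general $f\in L_1$ by sign and by unit cubes gives the same bound for $\|D_t\|_{1\to1}=\|D_t\|$. Choose $\ell$ large and then $h$ small. This proves (14).

### Step 3. Doubling

Let $X(t)=\sqrt t\,\|D_t\|/L$. For $t\le2C_1L^2$ we have $X(t)\le2\sqrt{2C_1}$. For $t\ge C_1L^2$, relations (3), (13) and (14) give
$$X(2t)\le2^{-1/2}X(t)+C.$$
So $X$ is bounded, that is,
$$\|D_t\|\le CL/\sqrt t\qquad(t>0). \tag{16}$$

### Step 4. The next two orders

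Let $t\ge L^2$, so that $t^{-1/2}\le h\le1$. Take $r=t$ in (12). We make three observations.

* All terms containing $\chi_3(x,\nabla)$ explicitly are $O(Lt^{-3/2})=O(h^3)$.
* Since $\chi_1$ and $\chi_2$ have mean zero, Lemma 6 and (16) give $G_tK_t=O(h^3)$ and $P_t\chi_2(x,\nabla)G_t=O(h^3)$. Here we write $\partial^\gamma G_t=G_{t/2}\partial^\gamma G_{t/2}$.
* In $\int_0^tP_{t-s}B_\gamma\partial^\gamma G_{t+s}\,ds$, replace $P_{t-s}$ by $G_{t-s}$, and then $B_\gamma$ by $\bar B_\gamma$. By (16) and (11), the error is at most $C\int_0^tL^3(t-s)^{-1/2}t^{-2}ds\lesssim h^3$.

Consequently
$$D_tG_t=K_{2t}-D_tK_t+\chi_2(x,\nabla)G_{2t}-t\sum_{|\gamma|=4}\bar B_\gamma\partial^\gamma G_{2t}+O(h^3). \tag{17}$$
Every term after $K_{2t}$ is $O(h^2)$, and so is $D_t^2$. By (3), $Z_{2t}=O(h^2)$. For $t\le2L^2$ we have directly $\|Z_t\|\lesssim1+t^{-1/2}\lesssim L^2/t$. This proves the first assertion of Proposition 7.

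Return to $t\ge L^2$, and insert $D_t=K_t+K_t^*+O(h^2)$ into $D_t^2$ and $D_tK_t$. Up to $O(h^3)$, we obtain products of two factors from $\{K_t,K_t^*\}$. Each product is a finite sum of terms
$$\varphi_1\partial_iG_t\,\varphi_2\,\partial_jG_t\,\varphi_3=\langle\varphi_2\rangle\,\varphi_1\partial_i\partial_jG_{2t}\,\varphi_3+O(t^{-2}),$$
where the $\varphi_l$ are bounded periodic functions and we used Lemma 6. Thus (3) and (17) give
$$Z_t=S_t+O(L^3t^{-3/2})\qquad\text{for }t\ge\tau:=2L^2. \tag{18}$$
Here $S_t$ is a sum of boundedly many terms of the forms
$$\varphi\,\partial^\gamma G_t\,\varphi'\quad(|\gamma|=2),\qquad t\,\bar B\,\partial^\gamma G_t\quad(|\gamma|=4).$$
The multipliers $\varphi,\varphi'=O(1)$ and the operators $\bar B=O(L^2)$ do not depend on $t$.

### Step 5. The Laplace transform

The interval $(0,\tau)$ contributes at most $C\int_0^\tau(1+t^{-1/2})\,dt\lesssim L^2$. The remainder in (18) contributes at most $CL^3\tau^{-1/2}\lesssim L^2$. With $\Gamma=(A^0+\lambda)^{-1}$,
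$$\int_\tau^\infty e^{-\lambda t}G_t\,dt=e^{-\lambda\tau}G_\tau\Gamma,\qquad\int_\tau^\infty te^{-\lambda t}G_t\,dt=e^{-\lambda\tau}G_\tau(\tau\Gamma+\Gamma^2).$$
By Mikhlin's multiplier theorem, $\|\partial_i\partial_j\Gamma\|_{p\to p}\le C_p$ uniformly in $\lambda$. Also $\tau\partial_i\partial_jG_\tau=O(1)$. So $S_t$ contributes at most $C_pL^2$. Proposition 7 is proved. ∎

## 4. Proof of Theorems 1 and 2

### 4.1. Upper bounds

Assume only $M_2<\infty$. For $R\ge R_0$, mark with the index $R$ the objects associated with the kernel $a1_{\{|z|\le R\}}$. Put $\eta=\omega(1/R)$. By the definition of $\omega$ and by (2),
$$L_R^2\lesssim R^2\eta,\qquad\|A-A^R\|\lesssim R^{-2}\eta,\qquad\int_{|z|>R}a(z)(1+|z|)^2dz\lesssim\eta.$$
Since $A(v-v^R)=w-w^R-(A-A^R)v^R$, Lemma 5 gives $\|v-v^R\|_\infty\lesssim\eta$. By (8), the effective matrices differ by $O(\eta)$. Differentiating the Gaussian kernel along the segment between them gives $\partial^\gamma(G_t-G_t^R)=O(\eta t^{-|\gamma|/2})$. Duhamel's formula gives $\|P_t-P_t^R\|\le t\|A-A^R\|$. Hence
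$$\|Z_t-Z_t^R\|\lesssim\eta\,(t/R^2+1+t^{-1/2}). \tag{19}$$

Combine (19) with Proposition 7, first for $R=\sqrt t$ and then for $R=1/\varepsilon$. This gives
$$\|Z_t\|\lesssim\omega(t^{-1/2})\quad(t\ge1),\qquad\Big\|\varepsilon^2\int_0^\infty e^{-\varepsilon^2t}Z_t\,dt\Big\|_{p\to p}\le C_p\,\omega(\varepsilon). \tag{20}$$
When the chosen $R$ lies in $[1,R_0]$, these bounds are trivial, because the left sides are bounded and $\omega(1/R)\gtrsim1$.

Conjugation by the dilation $x\mapsto\varepsilon x$ preserves operator norms in $L_p$. It transforms $Z_{t/\varepsilon^2}$ into
$$e^{-tA_\varepsilon}-e^{-tA^0}-\varepsilon\mathcal K_\varepsilon[e^{-tA^0}].$$
So (20) gives the first two assertions of Theorem 2. For the third, integrate the first against $e^{-t}dt$. The interval $t<\varepsilon^2$ contributes $O(\varepsilon^2)$.

The two corrector terms have norms $O(\kappa\varepsilon/\sqrt t)$ and $O(\kappa\varepsilon)$. The upper bounds in Theorem 1 follow, the case $s>1$ of (a) being trivial.

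### 4.2. Lower bounds

Let $F(r)=e^{-r}$ or $F(r)=(1+r)^{-1}$. By (4) and scaling, it suffices to prove for small $\varepsilon$ that
$$E:=\|F(\varepsilon^{-2}A)-F(\varepsilon^{-2}A^0)\|_{2\to2}\gtrsim\kappa\varepsilon+\omega(\varepsilon).$$

As in [1], the Gelfand transform decomposes $A$ into the operators
$$A(\xi)\varphi(x)=\int k(x,z)\big(\varphi(x)-e^{i\xi\cdot z}\varphi(x+z)\big)\,dz$$
on periodic functions in $L_2(\Omega)$. They are nonnegative, uniformly bounded and norm continuous in $\xi$. The fibre of $A^0$ maps $1$ to $g(\xi)1$. Hence, with $\mathsf A=\varepsilon^{-2}A(\xi)$ and $r_0=\varepsilon^{-2}g(\xi)$,
$$\|F(\mathsf A)1-F(r_0)1\|_{L_2(\Omega)}\le E. \tag{21}$$
This holds for almost every $\xi\in(-\pi,\pi)^d$, and by continuity for every such $\xi$. Take $\xi=\varepsilon e_j$, so that $r_0=g^0_{jj}$.

*The term $\kappa\varepsilon$.* Since $rF(r)\le1$, we have $\|A(\xi)F(\mathsf A)1\|_2\le\varepsilon^2$. By (21), $\|A(\xi)1\|_2\lesssim E+\varepsilon^2$. On the other hand, $A(\xi)1=-i\varepsilon w_j+O(\varepsilon^2)$. Choosing $j$ with $w_j\ne0$, if there is one, we obtain
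$$E\gtrsim\kappa\varepsilon\quad\text{for small }\varepsilon. \tag{22}$$

*The term $\omega(\varepsilon)$.* Let $\varphi=1+i\xi\cdot v$. Write $e^{i\xi\cdot z}\varphi(x+z)-\varphi(x)=X+Y$, where
$$X=e^{i\xi\cdot z}-1=i\xi\cdot z+O(\varepsilon^2|z|^2),\qquad Y=i\xi\cdot(v(x+z)-v(x))+O(\kappa\varepsilon^2|z|),$$
and $|Y|\lesssim\kappa\varepsilon$. By (5), $(A(\xi)\varphi,\varphi)=\frac12\langle\int k|X+Y|^2dz\rangle$. Keep $|X|^2=2(1-\cos\xi\cdot z)$ exact and expand the other terms. Comparison with (1) gives
$$(A(\xi)\varphi,\varphi)=g(\xi)-\rho(\xi)+O(\kappa\varepsilon^3),$$
where
$$\rho(\xi)=\int\langle k(\cdot,z)\rangle\Big(\tfrac12(\xi\cdot z)^2-1+\cos\xi\cdot z\Big)dz.$$

We have $\|\varphi\|_2\ge1$, and $\tilde\varphi=\varphi/\|\varphi\|_2$ satisfies $\|\tilde\varphi-1\|_2\lesssim\kappa\varepsilon$. By convexity, $F(r)\ge F(r_0)+|F'(r_0)|(r_0-r)$. Thus (21) and the spectral theorem give
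$$E\ge(F(\mathsf A)\tilde\varphi,\tilde\varphi)-F(r_0)-C\kappa\varepsilon\ge c\,\varepsilon^{-2}\rho(\varepsilon e_j)-C\kappa\varepsilon.$$
Now $\frac12y^2-1+\cos y\gtrsim y^2\min(1,y^2)$ for real $y$, and $\max_j|z_j|\ge|z|/\sqrt d$. Summing over $j$ yields $E\ge c\,\omega(\varepsilon)-C\kappa\varepsilon$. Together with (22), this completes the proof. ∎

## 5. Proof of Theorem 4

Put $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\mathcal O)$, $\delta_\varepsilon=\delta+\varepsilon$ and $\vartheta=\vartheta(\varepsilon)$. Then $\delta_\varepsilon\lesssim1$, and by (2),
$$\int a(z)(1+|z|)^2\min(1,\varepsilon|z|)\,dz\lesssim\vartheta. \tag{23}$$

We use two classical facts about $C^{1,\alpha}$ domains.

* The estimate $\|\mathcal R_0f\|_{C^{1,\alpha}(\overline{\mathcal O})}\lesssim\|f\|_\infty$ holds, as does its analogue in $\mathbb R^d$. There is a bounded extension from $C^{1,\alpha}(\overline{\mathcal O})$ to $C^{1,\alpha}(\mathbb R^d)$. See [8, Theorems 8.32–8.34 and Lemma 6.37].
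* A positive supersolution of $A^0$ in $C^1(\overline{\mathcal O})$ that vanishes on $\partial\mathcal O$ has nonzero normal derivative at every boundary point. This is Giraud's version of the Hopf lemma; see [9].

### 5.1. Boundary layers

**Lemma 8.** *For all $r>0$, $\ \|\mathcal R_\varepsilon1_{\{\delta\le r\}}\|_\infty\lesssim(r+\varepsilon)^2$. Moreover, $\|\mathcal R_\varepsilon\delta_\varepsilon^{\alpha-2}\|_\infty\lesssim1$.*

*Proof.* Let $\Sigma=\{x\in\mathcal O:\delta(x)\le r\}$. For $x\in\Sigma$ we have $|B(x,2r)\setminus\mathcal O|\gtrsim r^d$. So $G_{r^2}1_{\mathcal O}\le1-2c_1$ on $\Sigma$, with $c_1>0$ independent of $r$. By Theorem 1(a) with $p=\infty$, there is $C_2$ such that
$$e^{-r^2A_\varepsilon}1_{\mathcal O}\le1-c_1\quad\text{on }\Sigma,\qquad\text{if }r\ge C_2\varepsilon.$$
By monotonicity it suffices to treat such $r$.

Let $u=\mathcal R_\varepsilon1_\Sigma\ge0$ and $m=\|u\|_\infty$. On $\mathcal O\setminus\Sigma$ the equation gives $(1+\zeta)u\le\zeta m$, where $\zeta(x)=\varepsilon^{-2}\int k(x/\varepsilon,z)\,dz$ is a bounded function. Hence $m=\operatorname{ess\,sup}_\Sigma u$.

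The exponential series used in Lemma 5 shows that $e^{-tA^{\mathcal O}_\varepsilon}\le e^{-tA_\varepsilon}$ on nonnegative functions. With $t=r^2$, we obtain on $\Sigma$
$$u=\int_0^te^{-s(A_\varepsilon^{\mathcal O}+1)}1_\Sigma\,ds+e^{-t(A_\varepsilon^{\mathcal O}+1)}u\le r^2+(1-c_1)m.$$
So $m\le r^2/c_1$.

For the second claim, use $\delta_\varepsilon^{\alpha-2}\lesssim\sum_r r^{\alpha-2}1_{\{\delta\le r\}}$, summed over $r=2^j\varepsilon\lesssim1$ with $j\ge0$, and note that $\sum_r r^\alpha\lesssim1$. ∎

### 5.2. The upper bound

By (4), it suffices to treat $p=\infty$. Let $|f|\le1$ on $\mathcal O$, extended by zero. In $\mathbb R^d$ put $U_\varepsilon=(A_\varepsilon+1)^{-1}f$ and $U=(A^0+1)^{-1}f$. Theorem 1(b) and (2) give $\|U_\varepsilon-U\|_\infty\lesssim\vartheta$.

The function $H=U-\mathcal R_0f$ solves $(A^0+1)H=0$ in $\mathcal O$. Extend it from $\overline{\mathcal O}$ so that $\|H\|_{C^{1,\alpha}(\mathbb R^d)}\lesssim1$. Interior estimates for $\nabla H-\nabla H(x)$ in $B(x,\delta(x))$ give $|\nabla^jH|\lesssim\delta^{1+\alpha-j}$ in $\mathcal O$, for $j=2,3$.

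Let $H_\varepsilon$ be the convolution of $H$ with a standard mollifier supported in $B(0,\varepsilon)$. Treating $\delta\le2\varepsilon$ and $\delta>2\varepsilon$ separately, we get on all of $\mathbb R^d$
$$\|H_\varepsilon\|_{C^{1,\alpha}}\lesssim1,\qquad|\nabla^jH_\varepsilon|\lesssim\delta_\varepsilon^{1+\alpha-j}\ \ (j=2,3),\qquad|(A^0+1)H_\varepsilon|\lesssim\varepsilon\delta_\varepsilon^{\alpha-2}. \tag{24}$$
The last bound uses that $(A^0+1)H_\varepsilon=0$ where $\delta>\varepsilon$.

Put $V=\sum_{j=0}^2\varepsilon^j\chi_j(x/\varepsilon,\nabla)H_\varepsilon$. Then $|V-H_\varepsilon|+|H_\varepsilon-H|\lesssim\varepsilon$. Let $r_j(x,y)$ be the modulus of the difference between $\nabla^jH_\varepsilon(x+y)$ and its Taylor polynomial of degree $2-j$ at $x$. By (7) and (9),
$$|A_\varepsilon V-A^0H_\varepsilon|(x)\lesssim\varepsilon^{-2}\int a(z)\sum_{j=0}^2\varepsilon^jr_j(x,\varepsilon z)\,dz.$$
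We claim that
$$\sum_{j=0}^2\varepsilon^jr_j(x,y)\lesssim(\varepsilon+|y|)^2\min(1,|y|)\,\delta_\varepsilon(x)^{\alpha-2}. \tag{25}$$

If $|y|\le\delta_\varepsilon(x)/2$, then (24) gives $r_j\lesssim|y|^{3-j}\delta_\varepsilon^{\alpha-2}$. Since $|y|\lesssim1$, (25) follows.

If $|y|>\delta_\varepsilon(x)/2$, then $\varepsilon\le\delta_\varepsilon\lesssim\min(1,|y|)$, and (24) gives
$$r_0\lesssim|y|^{1+\alpha}+|y|^2\delta_\varepsilon^{\alpha-1},\qquad r_1\lesssim|y|^\alpha+|y|\delta_\varepsilon^{\alpha-1},\qquad r_2\lesssim\varepsilon^{\alpha-1}.$$
So the sum is $O(|y|^2\delta_\varepsilon^{\alpha-1})$, which again implies (25).

By (23)–(25), $|(A_\varepsilon+1)V|\lesssim\vartheta\delta_\varepsilon^{\alpha-2}$. Put $W=U_\varepsilon-V$, so that $W=U-H+O(\vartheta)$ uniformly in $\mathbb R^d$. The function $U-H$ is bounded and Lipschitz, and it vanishes on $\partial\mathcal O$. Therefore
$$W=\mathcal R_0f+O(\vartheta)\ \text{ in }\mathcal O,\qquad|W|\lesssim\vartheta+\min(1,\operatorname{dist}(\cdot,\mathcal O))\ \text{ outside }\mathcal O. \tag{26}$$

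For $x\in\mathcal O$ define $JW(x)=\varepsilon^{-2}\int k(x/\varepsilon,z)(1_{\mathcal O^c}W)(x+\varepsilon z)\,dz$. Then
$$(A^{\mathcal O}_\varepsilon+1)(W|_{\mathcal O})=f+O(\vartheta\delta_\varepsilon^{\alpha-2})+JW.$$
If $x+\varepsilon z\notin\mathcal O$, then $\delta(x)\le\varepsilon|z|$. So (26) gives
$$|JW|\lesssim\vartheta\,J1+\varepsilon^{-2}\int a(z)\min(1,\varepsilon|z|)\,1_{\{\delta\le\varepsilon|z|\}}\,dz.$$
Since $(A_\varepsilon^{\mathcal O}+1)1=1+J1$, we have $\mathcal R_\varepsilon J1\le1$. Lemma 8 and (23) now give $|W-\mathcal R_\varepsilon f|\lesssim\vartheta$ in $\mathcal O$. With (26), this proves the upper bound.

### 5.3. The lower bound

We may assume that $\varepsilon$ is small. Let $\lambda_\varepsilon$ and $\lambda_0$ be the bottoms of the spectra of $A_\varepsilon^{\mathcal O}$ and $A^0_{\mathcal O}$. By (4) and convexity,
$$\|\mathcal R_\varepsilon-\mathcal R_0\|_{p\to p}\ge\frac1{1+\lambda_\varepsilon}-\frac1{1+\lambda_0}\ge\frac{\lambda_0-\lambda_\varepsilon}{(1+\lambda_0)^2}.$$
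It suffices to show that $\lambda_\varepsilon\le\lambda_0-c\vartheta+C\varepsilon$.

Let $\phi>0$ be the normalized first eigenfunction of $A^0_{\mathcal O}$, extended by zero, and let $q=\nabla\phi$. As above, $\phi\in C^{1,\alpha}(\overline{\mathcal O})$ and $|\nabla^2\phi|\lesssim\delta^{\alpha-1}$ in $\mathcal O$. Thus $q\in L_\infty\cap W^{1,1}(\mathcal O)$, and its extension by zero has bounded variation:
$$\|q(\cdot+y)-q\|_{L_1(\mathbb R^d)}\lesssim|y|. \tag{27}$$

Take $\Phi=\phi+\varepsilon v(x/\varepsilon)\cdot q$. It vanishes outside $\mathcal O$, and $\|\Phi\|_2^2=1+O(\varepsilon)$. Put $\bar q_z(x)=\int_0^1q(x+\theta\varepsilon z)\,d\theta$. Then
$$\varepsilon^{-1}\big(\Phi(x+\varepsilon z)-\Phi(x)\big)=z\cdot\bar q_z(x)+v(x/\varepsilon+z)\cdot q(x+\varepsilon z)-v(x/\varepsilon)\cdot q(x).$$
By (27), the square of this expression equals
$$\big((z+v(x/\varepsilon+z)-v(x/\varepsilon))\cdot q\big)^2-\big[(z\cdot q)^2-(z\cdot\bar q_z)^2\big],$$
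up to an error of norm $O(\varepsilon(1+|z|)^2)$ in $L_1(dx)$.

For bounded periodic $m$ and $\Psi\in L_1$, we have $\langle m\rangle\int\Psi=\int_\Omega\int m(x/\varepsilon)\Psi(x+\varepsilon y)\,dx\,dy$. Hence
$$\Big|\int\big(m(x/\varepsilon)-\langle m\rangle\big)\Psi\,dx\Big|\le\|m\|_\infty\sup_{y\in\Omega}\|\Psi(\cdot+\varepsilon y)-\Psi\|_1.$$
For each $z$, apply this with $\Psi$ a product of two components of $q$, or of $\bar q_z$. By (27) the supremum is $O(\varepsilon)$, uniformly in $z$. The periodic factors are $O(a(z)(1+|z|)^2)$. Using (1) and $\int g(q)=\lambda_0$, we obtain
$$(A_\varepsilon\Phi,\Phi)=\lambda_0-\frac12\int\langle k(\cdot,z)\rangle\big(\|z\cdot q\|_2^2-\|z\cdot\bar q_z\|_2^2\big)\,dz+O(\varepsilon). \tag{28}$$

It remains to use the jump of $q$ across $\partial\mathcal O$. We claim that, uniformly in unit vectors $e$ and $\sigma\in\mathbb R$,
$$\|e\cdot q(\cdot+\sigma e)-e\cdot q\|_2^2\gtrsim\min(1,|\sigma|). \tag{29}$$
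We may take $\sigma>0$. Let $x_e$ maximize $x\cdot e$ on $\overline{\mathcal O}$, so that the outer normal at $x_e$ is $e$. By the Hopf lemma and uniform continuity, there is $\rho_0>0$, independent of $e$, such that $|e\cdot q|\ge c$ in $\mathcal O\cap B(x_e,\rho_0)$. We may also assume that in this ball $\mathcal O$ is the subgraph of a $1$-Lipschitz function on $e^\perp$.

Consider the set of $x\in\mathcal O\cap B(x_e,\rho_0)$ with $x+\sigma e\notin\mathcal O$. For small $\sigma$ it contains a strip of height $\sigma$ under a piece of the graph of fixed size. For every $\sigma$ it contains $\mathcal O\cap B(x_e,\min(\sigma,\rho_0))$. Its measure is therefore at least $c\min(1,\sigma)$, which proves (29).

By the variance identity and (29),
$$\|z\cdot q\|_2^2-\|z\cdot\bar q_z\|_2^2=\frac12\int_0^1\!\!\int_0^1\|z\cdot q(\cdot+(\theta-\theta')\varepsilon z)-z\cdot q\|_2^2\,d\theta\,d\theta'\gtrsim|z|^2\min(1,\varepsilon|z|).$$
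Since $k\ge\mu_-a$, formula (28) gives
$$\lambda_\varepsilon\le(A_\varepsilon\Phi,\Phi)/\|\Phi\|_2^2\le\lambda_0-c\vartheta+C\varepsilon.$$
Theorem 4 is proved. ∎

## References

1. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *On operator estimates in homogenization of nonlocal operators of convolution type*, J. Differential Equations 352 (2023); arXiv:2204.13771.
2. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of nonlocal convolution type operators: approximation for the resolvent with corrector*, arXiv:2311.16574.
3. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of non-symmetric convolution type operators*, arXiv:2506.07176.
4. A. Piatnitski, E. Zhizhina, *Periodic homogenization of nonlocal operators with a convolution-type kernel*, SIAM J. Math. Anal. 49 (2017); arXiv:1604.05038.
5. X. Chen, Z.-Q. Chen, T. Kumagai, J. Wang, *High-order convergence rates of periodic homogenization for symmetric Lévy type operators*, arXiv:2606.29131.
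6. X. Chen, Z.-Q. Chen, T. Kumagai, J. Wang, *Quantitative periodic homogenization for symmetric non-local stable-like operators*, arXiv:2409.08120.
7. K. Kim, S. Nowak, M. Weidner, *Quantitative periodic homogenization and uniform regularity for nonlocal equations*, arXiv:2610.37209.
8. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
9. D. Apushkinskaya, A. Nazarov, *The normal derivative lemma and surrounding issues*, Russian Math. Surveys 77 (2022).
10. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
11. I. Ibragimov, *On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables*, Theory Probab. Appl. 11 (1966).
12. P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.
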